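# Projective degrees and canonical forms of binary forms of even degree

Claude

*Autonomous unpublished manuscript*

## Abstract

We count the reductions of a general complex binary form of even degree to several canonical forms.

For every $s\ge2$, a general form of degree $2s$ is the $s$-th power of a quadratic form plus $s-1$ powers of linear forms in exactly $2\binom{s+3}{5}+\binom{s+2}{3}$ ways. This settles a problem of B. Reznick. When $2s+1$ is prime, we also obtain the count with a form of higher degree in place of the quadratic.

Under the same primality hypothesis we answer a question of E. K. Wakeford on Sylvester's canonical form $\sum\ell_j^{2s}+\lambda\prod\ell_j^2$. The number of reductions is the sum of the projective degrees of the gradient map of a quartic invariant, and we compute all of these degrees. We end with a proof of Reznick's zero-sum conjecture in every even degree.

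**Keywords:** Binary forms. Canonical forms. Projective degrees. Gradient maps.

## Introduction

In 1851 J. J. Sylvester showed that a general binary form of degree $2s-1$ is, in a unique way, a sum of $s$ powers of linear forms. In degree $2s$ such a sum has one parameter too few, and something must be added. For $2s=4$ and $2s=8$, Sylvester [Syl51] used
$$f=\ell_1^{2s}+\dots+\ell_s^{2s}+\lambda\,(\ell_1\cdots\ell_s)^2. \tag{SW}$$
E. K. Wakeford [Wak20, p. 408] proved that a general form of any even degree can be written in this way. He also raised the question of the number of such reductions, quoting $3,8,5$ for $2s=4,6,8$. We know of no value in the literature beyond these three.

Another way to gain the missing parameter is to allow one summand to be a power of a non-linear form. If $d=ek=2r+e$, consider
$$f=g^k+\ell_1^d+\dots+\ell_r^d,\qquad \deg g=e. \tag{R}$$
Building on the work of R. Ehrenborg and G.-C. Rota [ER93], B. Reznick proved that a general form of degree $d$ admits such an expression [Rez13, Theorem 1.6]. The case $e=2$ exists in every even degree [Rez13, Corollary 1.7]. There the number of representations was studied numerically [Rez13, §4], which led to the following prediction.

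**Problem [Rez13].** *Show that for $e=2$ and $d=2s$ a general form has $2\binom{s+3}{5}+\binom{s+2}{3}$ representations* (R).

We solve this problem in Corollary 4.2, and Wakeford's problem for $2s+1$ prime in Corollary 4.6.

Both counts are sums of projective degrees of a rational map. The difficulty lies in the base scheme, whose dimension grows with the degree. The closest earlier work is that of A. Patel [Pat25] on the forms $f^a+g^b$. He studies the graph of the first transvectant with the help of a torus action, and obtains formulas when the base locus has dimension at most two. We also work on the graph of a transvectant. Our approach is to find the components of its exceptional divisor and then deduce their multiplicities from the torus action.

The text has five chapters. The last depends only on Lemma 1.1.

Chapter 1 translates the two counts into intersection numbers. In Chapter 2 we bound the order of vanishing of the apolar contraction $h\circ f$. For powers of a quadratic form the bound comes from positivity. For the other cases we prove an inequality of Mason–Stothers type, by reduction modulo $p$.

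**Theorem 2.3.** *Let $d+1$ be prime, and let $h,f$ be nonzero complex binary forms of degrees $r,d$, with $1\le r\le d$. Assume that $hf$ has no root of multiplicity greater than $d$, that $\operatorname{ord}_z(hf)<r$, and that $hf$ has at most $t$ distinct roots other than $z$, where $t\le d-r+2$. Then $h\circ f\ne0$ and $\operatorname{ord}_z(h\circ f)\le t-2$.*

In Chapter 3 these bounds are used to determine the exceptional divisor as a cycle. Chapter 4 contains the resulting formulas. Theorem 4.1 gives the number $N(e,k)$ of representations (R) whenever $e=2$ or $d+1$ is prime. In particular:

**Corollary 4.2.** *For every $s\ge 2$,*
$$N(2,s)=2\binom{s+3}{5}+\binom{s+2}{3}.$$

Let $T(i,j)$ be the coefficient of $x^j$ in $(x^{-1}+1+x)^i$.

**Corollary 4.6.** *If $s\ge2$ and $2s+1$ is prime, the number of representations* (SW) *of a general form of degree $2s$ is*
$$W(s)=\sum_{m=0}^{s}\Big(\sum_{|j|\le 2m}T(s-m,j)\;-\;2(m+1)\,T(s-m,2m+1)\Big).$$

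In degrees $4,6,10,12,16,18$ this gives $3,\ 8,\ 56,\ 151,\ 1113,\ 3056$. The formula is false in degree $8$ (see Remark 2.5 and Example 4.7). We do not determine $W(s)$ when $2s+1$ is composite.

Chapter 5 proves [Rez13, Conjecture 1.12], which had been verified up to degree $8$.

**Theorem 5.1.** *A general binary form of degree $2s\ge2$ can be written as $\sum_{j=1}^{s+1}(\alpha_jx+\beta_jy)^{2s}$ with $\sum_j(\alpha_j+\beta_j)=0$.*

## Notation and conventions

Unless another field is named, the ground field is $\mathbb C$. Projective spaces and projective bundles parametrize lines.

We identify the space $V_n$ of binary forms of degree $n$ with the polynomials $v=\sum_{i=0}^n v_ix^i$. Roots are taken in $\mathbb P^1$, and $\operatorname{ord}_z v$ is the multiplicity of $z$ as a root. Thus $\operatorname{ord}_\infty v=n-\deg v$.

Two representations of a form are regarded as equal if they have the same summands, up to order.

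We put $1/j!=0$ for negative integers $j$.

## Chapter 1. Canonical forms

Our references are [KR84] for binary forms and [Ful84] for intersection theory.

### 1.1 Preliminaries

The space $V_n$ carries the nondegenerate $SL_2$-invariant pairing
$$(v,u)=\sum_i(-1)^i\binom ni^{-1}v_iu_{n-i},\qquad\text{for which}\qquad (v,(x-z)^n)=v(z).$$
For $h\in V_r$ and $f\in V_d$ with $r\le d$, define $h\circ f\in V_{d-r}$ by
$$(v,h\circ f)=(hv,f)\qquad\text{for all }v\in V_{d-r}.$$
This operation is $SL_2$-equivariant. Taking $v=x^{d-r-j}$ gives
$$(h\circ f)_j=\binom{d-r}{j}\sum_{i+l=r+j}(-1)^i\binom dl^{-1}h_if_l. \tag{1.1}$$

**Lemma 1.1** (Sylvester). *For $h\ne0$, the map $f\mapsto h\circ f$ is surjective, with kernel of dimension $r$. If $h=\ell_1\cdots\ell_r$ is squarefree, then $\ell_1^d,\dots,\ell_r^d$ is a basis of the kernel.*

*Proof.* The map is the transpose of multiplication by $h$, which is injective. The forms $\ell_i^d$ represent evaluation at the roots of $h$. These functionals are independent and vanish on $hV_{d-r}$. ∎

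Let $K$ be an algebraically closed field with a non-archimedean absolute value, and let $\mathcal O$ be its valuation ring. A form over $K$ is *primitive* if the largest absolute value of its coefficients is $1$. The *reduction* $\bar v$ of a nonzero form $v$ is obtained by scaling it to be primitive and passing to the residue field. The roots of $\bar v$ are the reductions of the roots of $v$.

We need an elementary case of semistable reduction in invariant theory.

**Lemma 1.2.** *Let $v$ be a nonzero form of degree $2d+1$ over $K$ with no root of multiplicity greater than $d$. Then some $SL_2(K)$-translate of $v$ has a reduction with the same property.*

*Proof.* We may assume that all roots are finite, and we count them with multiplicity. Consider the closed discs centred at a root whose radius is the distance between two roots. Among those containing more than $d$ roots, choose one of least radius. This radius is positive by hypothesis, so an affine substitution takes the disc to $\mathcal O$.

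At most $d$ roots lie outside $\mathcal O$, and these are the roots that reduce to $\infty$. By minimality, each residue class in $\mathcal O$ contains at most $d$ roots. ∎

### 1.2 Two rational maps

We treat the two canonical forms together.

* **Case I**, for (R). Here $e,k\ge2$, $d=ek=2r+e$, and $X=\mathbb P(V_r)\times\mathbb P(V_e)$, with points $(h,g)$.
* **Case II**, for (SW). Here $s\ge2$, $d=2s$, and $X=\mathbb P(V_s)$, with points $h$. We set $r=e=s$, $k=2$ and $g=h$.

In both cases put $n=d-r=\dim X$ and
$$\Phi(h,g)=h\circ g^k\in V_n .$$
This defines a rational map $X\dashrightarrow\mathbb P(V_n)$. In Case II it is the gradient map of the quartic invariant $I(h)=(h^2,h^2)$, since $dI_h(v)=4(v,h\circ h^2)$.

Let $\Gamma\subset X\times\mathbb P(V_n)$ be the closure of the graph, with points $(h,g,u)$. Let $H,G,U$ be the hyperplane classes belonging to $h,g,u$, and put $L=H+kG$. In Case II we have $G=H$ and $L=3H$. The inverse image of the base scheme is an effective Cartier divisor $E$ on $\Gamma$, of class $L-U$.

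**Proposition 1.3.** *The number of representations of a general $f\in V_d$, of shape* (R) *in Case I and* (SW) *in Case II, is*
$$\sum_{j=0}^n\int_\Gamma H^{n-j}U^j .$$

*Proof.* Let $Y=\mathbb P(\mathcal O_\Gamma(-H)\oplus\mathcal O_\Gamma(-U))$. It has dimension $n+1$ and maps to $\mathbb P(V_r\oplus V_n)$. Each $f$ defines a section
$$[h:u]\longmapsto h\circ f-u$$
of the bundle $V_n\otimes\mathcal O_Y(1)$, which has rank $n+1$. The degree of its top Chern class is the sum in the statement.

This section does not vanish where $h=0$. By Lemma 1.1, the pairs consisting of a form $f$ and a zero of its section make up an affine bundle of rank $r$ over the open set $h\ne0$. This is an irreducible variety of dimension $n+1+r=\dim V_d$. Hence, for general $f$, the zeros are finite in number, reduced, and contained in any prescribed dense open subset of that variety.

We may therefore assume that, at every zero, $h$ is squarefree and $u=\lambda\Phi(h,g)\neq0$. By Lemma 1.1 the equation then reads
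$$f=\lambda g^k+\sum_i c_i\ell_i^d,\qquad h=\ell_1\cdots\ell_r,$$
and we may also assume that all $c_i$ are nonzero. This is a representation of the required shape, and its summands determine the zero.

Conversely, the parameters in (R) or (SW) form an affine space of dimension $d+1$. So every representation of a general $f$ has nonzero summands, pairwise non-proportional $\ell_i$, and $\Phi(\prod\ell_i,g)\ne0$. It therefore comes from a zero. ∎

## Chapter 2. Orders of vanishing

Let $\Lambda$ be the set of pairs $(a,m)$ of non-negative integers with $a+km<r$. In Case II we also require $a=m$, so the condition becomes $3m<s$. Define
$$c(a,m)=\begin{cases}(r-a)+(e-m)-2&\text{in Case I},\\ s-m-2&\text{in Case II}.\end{cases}$$
For $(a,m)\in\Lambda$ we have $m<e/2$ and $0\le c(a,m)\le n-2$.

**Definition 2.1.** *Condition* (G) is the following statement. Let $(h,g)\in X$ be such that $F=hg^k$ has no root of multiplicity greater than $d$, and let $z$ satisfy $\operatorname{ord}_zF<r$. Then $\Phi(h,g)\ne0$ and
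$$\operatorname{ord}_z\Phi(h,g)\le c(\operatorname{ord}_zh,\operatorname{ord}_zg).$$

One can always take for $z$ a point which is not a root of $F$. So (G) implies that at every base point $F$ has a root of multiplicity greater than $d$.

### 2.1 Powers of a quadratic form

**Proposition 2.2.** *Condition* (G) *holds in Case I when $e=2$.*

*Proof.* Write $d=2s$, so that $k=s$ and $r=s-1$. Since $\operatorname{ord}_zF<s$, the point $z$ is not a root of $g$. Move $z$ to $\infty$. The bound to be proved is then $c=r-\operatorname{ord}_\infty h=\deg h$.

If $g=(x-z_0)^2$, the hypothesis on $F$ gives $h(z_0)\ne0$. Hence $\Phi=h(z_0)(x-z_0)^n$, which does not vanish at $\infty$.

Otherwise an affine substitution gives $g=x^2+1$. Suppose that $\Phi=0$ or $\operatorname{ord}_\infty\Phi>c$. Then $(hv,g^s)=(v,\Phi)=0$ whenever $\deg v\le c$. The substitution $y=\tan\vartheta$ shows that
$$(x^2+1)^s=\kappa\int_{\mathbb R}\frac{(x-y)^{2s}}{(1+y^2)^{s+1}}\,dy$$
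for a constant $\kappa>0$. Taking for $v$ the complex conjugate of $h$, we get
$$0=(hv,g^s)=\kappa\int_{\mathbb R}\frac{|h(y)|^2}{(1+y^2)^{s+1}}\,dy,$$
which is impossible. ∎

### 2.2 A Wronskian in characteristic $p$

When $p=d+1$ is prime, contraction modulo $p$ amounts to extracting the middle coefficients of a product. We can then use the Wronskian argument of Stothers and Mason [Sto81], [Mas84]. The use of a prime attached to the degree to exclude complex solutions is familiar from work on the Casas-Alvero conjecture [GLSW07].

**Theorem 2.3.** *Let $d+1$ be prime, and let $h\in V_r$, $f\in V_d$ be nonzero, with $1\le r\le d$. Assume that $hf$ has no root of multiplicity greater than $d$, that $\operatorname{ord}_z(hf)<r$, and that $hf$ has at most $t$ distinct roots other than $z$, where $t\le d-r+2$. Then $h\circ f\ne0$ and $\operatorname{ord}_z(h\circ f)\le t-2$.*

*Proof.* Put $p=d+1$ and extend the $p$-adic absolute value to $\mathbb C$. Let $\ell$ be a linear form vanishing at $z$. The form $hf\ell^{d+1-r}$ satisfies the hypothesis of Lemma 1.2. After a change of coordinates, its reduction has no root of multiplicity greater than $d$. By a further change in $SL_2(\mathcal O)$, we may assume that $z=0$ and that $\infty$ is not a root of the reduction.

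Scale $h$ and $f$ to be primitive, and put $P=\bar h\bar f$. Then:

* $P$ has degree exactly $r+d$ and no root of multiplicity greater than $d$;
* $b=\operatorname{ord}_0P$ satisfies $b+(d+1-r)\le d$, that is, $b<r$;
* $P$ has at most $t$ distinct nonzero roots.

Since $\binom{p-1}{l}\equiv(-1)^l \pmod p$, formula (1.1) shows that $(h\circ f)_j$ reduces to
$$(-1)^{r+j}\binom{d-r}{j}P_{r+j},$$
and the binomial coefficient is a unit. If the conclusion fails, it follows that $P_i=0$ for $r\le i\le r+t-2$. Write
$$P=A+B,\qquad A=\sum_{i=b}^{r-1}P_ix^i\neq0,\qquad B=\sum_{j=r+t-1}^{r+d}P_jx^j,$$
and consider
$$D=x(AP'-A'P)=\sum_{i,j}(j-i)P_iP_j\,x^{i+j},$$
where $i$ and $j$ run through the ranges in $A$ and $B$.

The term with $(i,j)=(r-1,r+d)$ vanishes, because $j-i=p$. Hence the exponents occurring in $D$ lie between $b+r+t-1$ and $2r+d-2$. If $D\ne0$, it has at most $r+d-b-t-1$ nonzero roots, counted with multiplicity.

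On the other hand, a root of $P$ of multiplicity $\mu$ is a root of $D$ of multiplicity at least $\mu-1$. This produces at least $r+d-b-t$ nonzero roots. We conclude that $D=0$.

Thus $P/A$ has zero derivative, and is the $p$-th power of a rational function. It has a pole at $\infty$, so it has a finite zero, of order at least $p$. This is a root of $P$ of multiplicity greater than $d$, a contradiction. ∎

**Corollary 2.4.** *If $d+1$ is prime, condition* (G) *holds in both cases.*

*Proof.* Put $a=\operatorname{ord}_zh$ and $m=\operatorname{ord}_zg$. The form $hg^k$ has at most $t=c(a,m)+2\le n$ distinct roots other than $z$. Apply Theorem 2.3 with $f=g^k$. ∎

**Remark 2.5.** In Case II, condition (G) fails for every $s=3q+1$ with $q\ge1$. Take $h=x^q+x^s$, so that $h^3$ has no root of multiplicity greater than $2s$. By (1.1), only one coefficient of $h\circ h^2$ can be nonzero. It is a multiple of
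$$2\binom{2s}{2q+1}^{-1}-\binom{2s}{2q}^{-1}=0 .$$
Hence $\Phi(h)=0$. □

## Chapter 3. The exceptional divisor

Throughout this chapter we assume (G).

### 3.1 Components

For $(a,m)\in\Lambda$ and $c=c(a,m)$, let $Z_{a,m}\subset X\times\mathbb P(V_n)$ be the image of
$$\tilde Z_{a,m}=\mathbb P(V_1)\times\mathbb P(V_a)\times\mathbb P(V_m)\times\mathbb P(V_c)$$
under the map
$$(\ell,v_1,v_2,v_3)\longmapsto(\ell^{r-a}v_1,\ \ell^{e-m}v_2,\ \ell^{n-c}v_3).$$
In Case II the factor $\mathbb P(V_a)$ is omitted, since $h=g$. The map is injective because $e-m>e/2$. So $Z_{a,m}$ is irreducible of dimension $n-1$, which is also the dimension of $E$.

The next proof follows a standard way of studying limits of translates, through the Cartan–Iwahori decomposition [MFK94, Chapter 2]. For orbits of binary forms, compare [AF93].

**Proposition 3.1.** *The support of $E$ is contained in the union of the $Z_{a,m}$. Consequently*
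$$[E]=\sum_{(a,m)\in\Lambda}\nu_{a,m}[Z_{a,m}]$$
*for some integers $\nu_{a,m}\ge0$.*

*Proof.* Let $P_0=(h_0,g_0,u_0)$ be a point of $E$. It is the reduction of a point $(h,g,u)$ of $\Gamma$ over the field $K$ of complex Puiseux series, which we may take in any dense open subset of $\Gamma$. We can thus assume that $u=\Phi(h,g)\ne0$ and that $F=hg^k$ has no root of multiplicity greater than $d$.

Choose a complex linear form $\ell$ not dividing $h_0g_0^k$. Lemma 1.2 applies to $F\ell^{d+1-r}$. So there are $M\in SL_2(K)$ and primitive forms $h^*,g^*,\ell^*$ such that, up to scalars,
$$(h,g,\ell)=M\cdot(h^*,g^*,\ell^*),$$
and the reduction of $h^*(g^*)^k(\ell^*)^{d+1-r}$ has no root of multiplicity greater than $d$.

By the Smith normal form over $\mathcal O$, we can write $M=M_1M_2M_3$. Here $M_1,M_3\in SL_2(\mathcal O)$, and $M_2$ acts, up to scalars, by $v(x)\mapsto v(\varepsilon x)$ with $0<|\varepsilon|\le1$. We absorb $M_3$ into $(h^*,g^*,\ell^*)$. We may also discard $M_1$: this translates all reductions by one element of $SL_2(\mathbb C)$, and both $E$ and the $Z_{a,m}$ are invariant.

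By (G), the form $u^*=\Phi(h^*,g^*)$ is primitive. Up to scalars,
$$(h,g,u,\ell)=\big(h^*(\varepsilon x),\,g^*(\varepsilon x),\,u^*(\varepsilon x),\,\ell^*(\varepsilon x)\big).$$
If $|\varepsilon|=1$, then $(h_0,g_0)$ is not a base point, contrary to $P_0\in E$. Hence $|\varepsilon|<1$. For a primitive form $v$ with $b=\operatorname{ord}_0\bar v$, we have $|v_i\varepsilon^i|<|v_b\varepsilon^b|$ for all $i>b$. Therefore
$$\deg\overline{v(\varepsilon x)}\le\operatorname{ord}_0\bar v. \tag{3.1}$$

By (3.1), the form $h_0g_0^k\bar\ell^{\,d+1-r}\in V_{2d+1}$ has multiplicity at least $d+1$ at $\infty$. Its multiplicity at the root of $\bar\ell$ is only $d+1-r$. So $\bar\ell$ does not vanish at $\infty$, and (3.1) forces $\operatorname{ord}_0\overline{\ell^*}=1$.

Put $a=\operatorname{ord}_0\overline{h^*}$ and $m=\operatorname{ord}_0\overline{g^*}$. Then $a+km+(d+1-r)\le d$, so $(a,m)\in\Lambda$. Condition (G) gives $\operatorname{ord}_0\overline{u^*}\le c(a,m)$. A last application of (3.1) yields
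$$\deg h_0\le a,\qquad \deg g_0\le m,\qquad \deg u_0\le c(a,m).$$
Thus $P_0\in Z_{a,m}$. The second assertion follows because $E$ has pure dimension $n-1$. ∎

### 3.2 Multiplicities

We use the localization formula [EG98] in the following form. Let $\pi\colon Z\to X$ be a $\mathbb C^*$-equivariant morphism of smooth projective varieties with finitely many fixed points. For an equivariant class $\gamma$ on $Z$ and a fixed point $P\in X$,
$$(\pi_*\gamma)|_P=c_{\rm top}(T_PX)\sum_{y}\frac{\gamma|_y}{c_{\rm top}(T_yZ)}, \tag{3.2}$$
where $y$ runs over the fixed points above $P$.

In Case II we write $Z_m$ and $\nu_m$ for $Z_{m,m}$ and $\nu_{m,m}$.

**Theorem 3.2.** *The multiplicities are determined by the following triangular systems.*

(a) *In Case I, for every $(\alpha,\mu)\in\Lambda$,*
$$\sum_{(a,m)\in\Lambda}\frac{\nu_{a,m}}{(a-\alpha)!\,(m-\mu)!\,(d-2-\alpha-k\mu-a-m)!}=\frac1{(r-\alpha-k\mu-1)!\,(r-\alpha)!\,(e-\mu)!}.$$

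(b) *In Case II, for every integer $\mu$ with $0\le3\mu<s$,*
$$\sum_{0\le 3m<s}\frac{\nu_m}{(m-\mu)!\,(2s-2-3\mu-m)!}=\frac1{(s-3\mu-1)!\,(s-\mu)!}.$$

*Proof.* Let $\mathbb C^*$ act by scaling $x$. On each space $\mathbb P(V_j)$, lift the hyperplane class to the equivariant class $\xi$ of $\{v_0=0\}$. Normalize the equivariant parameter $\tau$ so that $\{v_i=0\}$ has class $\xi+i\tau$. At the fixed point $x^\alpha$, the class $\xi$ restricts to $-\alpha\tau$, and the tangent weights are $(i-\alpha)\tau$ for $i\ne\alpha$.

By (1.1), every monomial of $\Phi_j$ has the shape $h_ig_{l_1}\cdots g_{l_k}$ with $i+l_1+\dots+l_k=r+j$. On $\Gamma$ we have $\operatorname{div}\Phi_j=E+\operatorname{div}u_j$. Hence the equivariant class of $E$ is $\omega-U$, where $\omega=L+r\tau$.

Put
$$Q(y)=\prod_{j=0}^n(y+j\tau),\qquad R=\frac{Q(\omega)-Q(U)}{\omega-U}.$$
Then $R$ is a polynomial in $\omega,U,\tau$. Since $Q(U)=0$, we have $Q(\omega)\cap[\Gamma]=R\cap[E]$. Pushing forward to $X$ gives
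$$Q(\omega)=\sum_{(a,m)\in\Lambda}\nu_{a,m}\,\pi_*\big(R\cap[\tilde Z_{a,m}]\big). \tag{3.3}$$

In Case I, restrict (3.3) to $P=(x^\alpha,x^\mu)$. There $\omega=w\tau$, with $w=r-\alpha-k\mu\ge1$. Setting $\tau=1$, the left side becomes $(w+n)!/(w-1)!$.

For the right side we use (3.2). A fixed point of $\tilde Z_{a,m}$ has $\ell=x$ or $\ell=1$. Above $P$ the first is impossible, because $\mu<e/2<e-m$. The second requires $\alpha\le a$ and $\mu\le m$, and the fixed points above $P$ are then $u=x^j$ for $0\le j\le c$. The factors contribute as follows.

* The factor $\mathbb P(V_1)$ has tangent weight $1$.
* The tangent weights of $X$ not cancelled by those of $\mathbb P(V_a)\times\mathbb P(V_m)$ have product
$$\frac{(r-\alpha)!}{(a-\alpha)!}\cdot\frac{(e-\mu)!}{(m-\mu)!}.$$
* The sum over $j$ is the equivariant integral of $R$ over $\mathbb P(V_c)$.

To compute this integral, put $Q_c(y)=\prod_{j=0}^c(y+j)$. On $\mathbb P(V_c)$ we have $Q_c(U)=0$, so
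$$R=\frac{Q_c(w)-Q_c(U)}{w-U}\prod_{j=c+1}^n(w+j).$$
The fraction is monic of degree $c$ in $U$. The integral is therefore $(w+n)!/(w+c)!$.

Since $w+c=d-2-\alpha-k\mu-a-m$, we obtain (a). In Case II the computation is the same without the factor $\mathbb P(V_a)$, and with $w=s-3\mu$ and $c=s-m-2$. This gives (b). ∎

## Chapter 4. Formulas

### 4.1 One non-linear summand

**Theorem 4.1.** *Let $d=ek=2r+e$ with $e,k\ge2$. Suppose that $e=2$ or that $d+1$ is prime. Then*
$$N(e,k)=k^e\binom{r+e+1}{e+1}-\sum_{a+km<r}\nu_{a,m}\,k^m\binom{a+m+2}{a}\Big[(m+2)(d-1-2a-m)+(m+1)(d-km)\Big],$$
*where the $\nu_{a,m}$ are given by Theorem 3.2(a).*

*Proof.* Condition (G) holds by Proposition 2.2 or Corollary 2.4. From Proposition 1.3 and $E=L-U$,
$$N(e,k)=\int_X\frac1{(1-H)(1-L)}-\int_E\frac1{(1-H)(1-L)(1-U)}.$$
The first integral is $\sum_{j\le n}\binom je k^e=k^e\binom{n+1}{e+1}$.

Let $\theta,\eta,\gamma,\zeta$ be the hyperplane classes of the four factors of $\tilde Z_{a,m}$. Then
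$$H=\eta+(r-a)\theta,\qquad L=\eta+k\gamma+(r-a+d-km)\theta,\qquad U=\zeta+(a+m+2)\theta .$$
The coefficient of $\theta\eta^a\gamma^m\zeta^c$ in the second integrand is
$$k^m\Big[\big(r-a+(m+1)(r-a+d-km)\big)\binom{a+m+2}{a}+(a+m+2)(c+1)\binom{a+m+1}{a}\Big].$$
To finish, use $(a+m+2)\binom{a+m+1}{a}=(m+2)\binom{a+m+2}{a}$ and $r-a+c+1=d-1-2a-m$. ∎

**Corollary 4.2.** *For every $s\ge2$,*
$$N(2,s)=2\binom{s+3}{5}+\binom{s+2}{3}.$$

*Proof.* Here $r=s-1$, and $\Lambda$ consists of the pairs $(a,0)$ with $a<r$. With $c=r-a$ and $w=r-\alpha$, the system in Theorem 3.2(a) reads
$$\sum_{c=1}^w\frac{\nu_{r-c,0}}{(w-c)!\,(w+c)!}=\frac1{2\,(w-1)!\,w!}.$$
Its solution is $\nu_{r-c,0}=c$, because of the telescoping identity
$$\frac{2c}{(w-c)!\,(w+c)!}=\frac1{(w-c)!\,(w+c-1)!}-\frac1{(w-c-1)!\,(w+c)!}.$$
Now use Theorem 4.1, the equality $a\binom{a+2}{2}=3\binom{a+2}{3}$, and Vandermonde's convolution:
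$$\begin{aligned}N(2,s)&=s^2\binom{s+2}{3}-\sum_{a=0}^{s-2}(s-1-a)\binom{a+2}{2}(6s-2-4a)\\&=s^2\binom{s+2}{3}-(6s-2)\binom{s+2}{4}+12\binom{s+2}{5}\\&=\frac{s^2+2s+7}{10}\binom{s+2}{3}.\end{aligned}$$
This is the stated number, since $2\binom{s+3}{5}=\frac{s^2+2s-3}{10}\binom{s+2}{3}$. ∎

**Example 4.3.** For $s=2,\dots,6$ the corollary gives $6,22,62,147,308$.

For a case with $e>2$, take $d=12$, $e=6$, $k=2$. Theorem 3.2 gives
$$\nu_{0,0}=105,\qquad\nu_{1,0}=20,\qquad\nu_{2,0}=1,\qquad\nu_{0,1}=7.$$
So a general form of degree $12$ is a square plus three twelfth powers in
$$7680-105\cdot34-20\cdot90-156-7\cdot100=1454$$
ways. □

### 4.2 The form of Sylvester and Wakeford

We now work in Case II, with $2s+1$ prime. Let $\delta_i=\int_\Gamma H^{s-i}U^i$ be the projective degrees of the gradient map of $I(h)=(h^2,h^2)$. Recall that $T(i,j)=[x^j](x^{-1}+1+x)^i$. We put $\nu_m=0$ when $m<0$ or $3m\ge s$.

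**Lemma 4.4.** *For $0\le m<s$ and $i=s-m$,*
$$i(i-1)\,\nu_m=2(i-m-1)\big(T(i,2m+1)-T(i,2m+2)\big).$$

*Proof.* If $3m\ge s$, both sides vanish. For $3m<s$ we claim that
$$\nu_m=(2s-2-4m)\sum_{m\le l<s/3}\frac{(-1)^{l-m}(2s-3-3l-m)!}{(l-m)!\,(s-l)!\,(s-3l-1)!}. \tag{4.1}$$
Write $\sigma=2s-2$. By Theorem 3.2(b), it is enough to show for $\mu\le l<s/3$ that the numbers
$$b_m=\frac{(-1)^{l-m}(\sigma-4m)\,(\sigma-1-3l-m)!}{(l-m)!\,(m-\mu)!\,(\sigma-3\mu-m)!},\qquad \mu\le m\le l,$$
have sum $1$ if $l=\mu$ and sum $0$ otherwise.

The case $l=\mu$ is immediate. For $l>\mu$, put
$$B_m=\frac{(-1)^{l-m}(\sigma-3l-m)!}{(l-m)!\,(m-\mu-1)!\,(\sigma-3\mu-m)!}.$$
Then $B_\mu=B_{l+1}=0$. The identity
$$(\sigma-3l-m)(m-\mu)+(l-m)(\sigma-3\mu-m)=(l-\mu)(\sigma-4m)$$
gives $B_m-B_{m+1}=(l-\mu)b_m$. This proves (4.1).

Finally, the binomial theorem shows that $i(i-1)$ times the sum in (4.1) equals
$$[x^{s-3m-1}]\frac{(1-x^3)^i}{(1-x)^{i-1}}=[x^{i-2m-1}](1-x)(1+x+x^2)^i,$$
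which is $T(i,2m+1)-T(i,2m+2)$. ∎

**Theorem 4.5.** *Let $s\ge2$ with $2s+1$ prime. For $0\le i\le s$ and $m=s-i$,*
$$\delta_i=\sum_{|j|\le2m}T(i,j)-m\,T(i+1,2m-1)-(m+1)\,T(i,2m+1).$$
*In particular, the degree of the gradient map of $I$ is the Riordan number $T(s,0)-T(s,1)$.*

*Proof.* Call the right side $\Delta_i$. We have $\delta_0=\Delta_0=1$, so it suffices to prove that $3\delta_{i-1}-\delta_i=3\Delta_{i-1}-\Delta_i$ for $1\le i\le s$.

On $\tilde Z_m=\mathbb P^1\times\mathbb P^m\times\mathbb P^{s-m-2}$, with hyperplane classes $\theta,\eta,\zeta$, we have $H=\eta+(s-m)\theta$ and $U=\zeta+(m+2)\theta$. The only nonzero intersection numbers of $H$ and $U$ are
$$H^mU^{s-m-1}=(m+2)(s-m-1),\qquad H^{m+1}U^{s-m-2}=(m+1)(s-m).$$
Since $E=3H-U$, it follows that
$$3\delta_{i-1}-\delta_i=\int_EH^mU^{i-1}=(m+2)(i-1)\nu_m+m(i+1)\nu_{m-1}.$$

Write $T_j=T(i,j)$ and $y_j=T(i-1,j)$. Apply Lemma 4.4 to $\nu_m$ and $\nu_{m-1}$, noting that $T(i+1,2m-1)-T(i+1,2m)=T_{2m-2}-T_{2m+1}$. The last expression becomes
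$$m\Big(2-\frac{2m-2}{i}\Big)T_{2m-2}+4\Big(1-\frac{2m+1}{i}\Big)T_{2m+1}-(m+2)\Big(2-\frac{2m+2}{i}\Big)T_{2m+2}.$$
We have $T_j=y_{j-1}+y_j+y_{j+1}$, and differentiating the generating function gives $jT_j=i(y_{j-1}-y_{j+1})$. Hence
$$3\delta_{i-1}-\delta_i=m(y_{2m-3}+2y_{2m-2}+3y_{2m-1})+(2-m)(y_{2m+1}+2y_{2m+2})-3(m+2)y_{2m+3}. \tag{4.2}$$

On the other hand, $\sum_{|j|\le2m}T_j=3\sum_{|j|\le2m}y_j+2(y_{2m+1}-y_{2m})$. Therefore
$$3\Delta_{i-1}-\Delta_i=2y_{2m}+4y_{2m+1}+6y_{2m+2}-2(m+1)T_{2m+1}-3(m+2)y_{2m+3}+m\,T(i+1,2m-1).$$
Expanding $T_{2m+1}$ and
$$T(i+1,2m-1)=y_{2m-3}+2y_{2m-2}+3y_{2m-1}+2y_{2m}+y_{2m+1}$$
turns this into the right side of (4.2). ∎

**Corollary 4.6.** *If $s\ge2$ and $2s+1$ is prime, then*
$$W(s)=\sum_{m=0}^{s}\Big(\sum_{|j|\le 2m}T(s-m,j)-2(m+1)\,T(s-m,2m+1)\Big).$$

*Proof.* By Proposition 1.3, $W(s)=\delta_0+\dots+\delta_s$. In Theorem 4.5, the second term for $m+1$ equals the third term for $m$. The second term vanishes for $m=0$ and the third for $m=s$. ∎

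**Example 4.7.** The first cases are as follows.

| $2s$ | $\delta_0,\dots,\delta_s$ | $W(s)$ |
|---|---|---|
| 4 | 1, 1, 1 | 3 |
| 6 | 1, 3, 3, 1 | 8 |
| 10 | 1, 3, 9, 19, 18, 6 | 56 |
| 12 | 1, 3, 9, 27, 51, 45, 15 | 151 |
| 16 | 1, 3, 9, 27, 81, 225, 375, 301, 91 | 1113 |
| 18 | 1, 3, 9, 27, 81, 243, 645, 1023, 792, 232 | 3056 |

The first two rows recover the values quoted by Wakeford. For $2s=8$, where (G) fails by Remark 2.5, the formula would give $21$ in place of the classical value $5$. □

## Chapter 5. The zero-sum conjecture

A general form of degree $2s$ has a one-parameter family of expressions as a sum of $s+1$ powers of linear forms. We show that Reznick's linear condition is met somewhere in this family.

**Theorem 5.1.** *A general binary form of degree $2s\ge2$ can be written as $\sum_{j=1}^{s+1}(\alpha_jx+\beta_jy)^{2s}$ with $\sum_j(\alpha_j+\beta_j)=0$.*

*Proof.* Put $d=2s$. After a linear change of variables and dehomogenization, we must write
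$$f=\sum_{j=1}^{s+1}(a_jx+b_j)^d\qquad\text{with}\qquad\sum_j a_j=0 .$$

Let $\Pi\subset\mathbb P(V_{s+1})$ be the linear space defined by $h\circ f=0$. It has dimension at least $1$. By Lemma 1.1, the pairs $([h],f)$ with $h\circ f=0$ form a vector bundle of rank $s+1$ over $\mathbb P(V_{s+1})$. Comparing dimensions with $\dim V_d=2s+1$, we see that for general $f$:

* only finitely many members of $\Pi$ have a multiple root;
* each of these has one double root, different from $\infty$, and its other roots are simple.

Since the discriminant is a hypersurface, $\Pi$ is a line, and the set $\Sigma$ of these members is nonempty. We may also assume that $f$ is not a sum of $s$ powers of linear forms.

For $h\in\Pi\setminus\Sigma$, Lemma 1.1 gives a unique expression of $f$ as a sum of multiples of the $d$-th powers of the factors of $h$. Let $w_j$ be the coefficient of $x^d$ in the $j$-th summand, and choose $a_j$ with $a_j^d=w_j$. The product
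$$\Psi(h)=\prod_{\zeta_1^d=\dots=\zeta_{s+1}^d=1}(\zeta_1a_1+\dots+\zeta_{s+1}a_{s+1})$$
is a symmetric polynomial in the $w_j$. It is therefore a regular function on $\Pi\setminus\Sigma$, and it suffices to find a zero of it there.

Let $h$ tend to a point of $\Sigma$, and let $z_1,z_2$ be the two roots that collide. The corresponding summands add up to
$$(w_1+w_2)(x-z_1)^d+(z_2-z_1)w_2\cdot\frac{(x-z_2)^d-(x-z_1)^d}{z_2-z_1}.$$
The two forms displayed here, together with suitably normalized powers of the remaining factors of $h$, converge to linearly independent forms, by Hermite interpolation. Hence $w_1+w_2$, $(z_2-z_1)w_2$ and $w_3,\dots,w_{s+1}$ have finite limits. The limit of $(z_2-z_1)w_2$ is nonzero, since otherwise $f$ would be a sum of $s$ powers. Thus $w_2\to\infty$ and $w_1/w_2\to-1$.

In any factor of $\Psi$, the ratio $\rho=\zeta_1a_1/(\zeta_2a_2)$ satisfies $\rho^d\to-1$. As $d$ is even, $\rho$ stays away from $-1$. So $|\zeta_1a_1+\zeta_2a_2|\to\infty$, while the other terms remain bounded. It follows that $\Psi$ has a pole at every point of $\Sigma$.

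Therefore $\Psi$ is a nonconstant rational function on $\Pi\cong\mathbb P^1$. It has a zero, and this zero lies outside $\Sigma$. ∎
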